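\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{hyperref}

\newtheorem{dref}{Definition}[section]
\newtheorem{lemma}[dref]{Lemma}
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{remark}[dref]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\B}{{\cal B}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title{Local analytic regularity in the Calder\'on problem from asymptotics along one ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We linearize the Dirichlet-to-Neumann (DN) map at an operator that is analytic near a boundary point, and apply it to plane waves whose frequencies are the multiples of one covector. We show that the variation of the potential is analytic up to the boundary exactly when the response has a Gevrey-1 asymptotic expansion in the frequency, in the sense of distributions on the boundary. Earlier results assume that the symbol is analytic in the boundary variables; here this is a conclusion. In dimension two we prove the same for the nonlinear DN map and bounded potentials. In higher dimensions we prove the nonlinear statement outside a polar set of coupling constants.

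\medskip\centerline{\bf R\'esum\'e}
Nous montrons qu'une variation du potentiel est analytique jusqu'au bord si et seulement si le symbole de l'application DN lin\'earis\'ee admet un d\'eveloppement Gevrey-1 le long d'une demi-droite, sans hypoth\`ese de r\'egularit\'e dans les variables du bord. En dimension deux, le r\'esultat vaut aussi pour l'application DN elle-m\^eme.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

In this paper we study how the analyticity of a potential up to the boundary can be recognized from the measurements in Calder\'on's problem and in its linearization. We start with the problem and the earlier work.

Calder\'on \cite{Ca} asked whether the conductivity $\gamma$ of a body is determined by the DN map, which sends the boundary value of a solution of $\nabla\cdot(\gamma\nabla u)=0$ to the flux $\gamma\partial_\nu u$. For regular $\gamma$ this reduces to the same question for the potential of a Schr\"odinger operator. Uniqueness in dimension $n\ge3$ was proved in \cite{SyU1}, and measurements on a part of the boundary were treated in \cite{KSU}, \cite{IUY}. Recent preprints settle the case of an arbitrary open part: \cite{OA} for smooth metrics, and \cite{CFKU} for bounded potentials and for the linearized problem; see also \cite{FK}, \cite{Har}. The linearized local problem had been solved before at the zero potential in \cite{DKSU}, and at analytic backgrounds in \cite{SjU}, \cite{BLU}.

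Regularity is a separate question. The symbol of the DN map gives the Taylor series of smooth coefficients at the boundary (\cite{KV}, \cite{SyU2}, \cite{LU}), but a Taylor series does not tell whether a function is analytic. Sj\"ostrand and Uhlmann \cite{SjU} considered the linearized DN map, in a direction $q\in L^\infty$, near a point where the boundary and the background potential are analytic. They proved that $q$ is analytic up to the boundary if
\begin{itemize}
\item[(a)] the kernel of the linearized map is analytic off the diagonal, and
\item[(b)] along one ray $\tau\eta_0'$, $\tau>0$, its symbol is a classical analytic symbol $\sum\sigma_k(y')\tau^{-k}$.
\end{itemize}
In (b) the $\sigma_k$ are holomorphic in a fixed complex neighborhood and bounded there by $C^{k+1}k!$, and the optimally truncated series gives the symbol up to an exponentially small error. They note that (a) serves to define the symbol with this accuracy. Busch, Liimatainen and Uhlmann \cite{BLU} extended the theorem to Riemannian manifolds and to operators with first order terms. In both papers the data are assumed to be analytic in the $n-1$ boundary variables. We show that no regularity in these variables is needed, and that in the plane one need not linearize. We now state this precisely.

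Let $\overline\Omega$ be a smooth compact Riemannian manifold with boundary, of dimension $n\ge2$, for instance the closure of a smooth bounded domain in $\R^n$. Let
$$P=\Delta+X-V,$$
where the vector field $X$ and the function $V$ are smooth and may be complex. We assume that the Dirichlet problem for $P$ is uniquely solvable, and let $K$ be the Poisson operator. We fix $x_0\in\partial\Omega$ and assume throughout that $\partial\Omega$ and the coefficients of $P$ are analytic near $x_0$.

If $q\in L^\infty(\Omega)$ and the Dirichlet problem for $P-q$ is uniquely solvable, let $\Lambda_q:u|_{\partial\Omega}\mapsto\partial_\nu u$ be the DN map of $P-q$, with $\nu$ the exterior normal. For $e\in C^\infty(\partial\Omega)$ we have
\begin{equation}\label{int.1}
(\Lambda_q-\Lambda_0)e=\partial_\nu w,\quad\hbox{where }(P-q)w=qKe,\ \ w|_{\partial\Omega}=0.
\end{equation}
Hence the derivative $\dot\Lambda_q$ of $\Lambda_{\lambda q}$ at $\lambda=0$ is given by
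\begin{equation}\label{int.2}
\dot\Lambda_qe=\partial_\nu w,\quad\hbox{where }Pw=qKe,\ \ w|_{\partial\Omega}=0.
\end{equation}
This formula defines $\dot\Lambda_q$ for all $q\in L^2(\Omega)$.

Fix analytic coordinates $y'$ on $\partial\Omega$, centered at $x_0$, and $\eta_0'\in\R^{n-1}\setminus\{0\}$. We localize plane waves with the Gaussian cut-offs of \cite{SjU}:
\begin{equation}\label{int.3}
e_\tau(y')=\widetilde\chi(y')\,e^{i\tau y'\cdot\eta_0'}\Big(\frac{\tau}{2\pi}\Big)^{\frac{n-1}2}\int\chi(x')e^{-\tau(y'-x')^2/2}\,dx',\quad\tau=1,2,\dots
\end{equation}
Here $\chi,\widetilde\chi\in C_0^\infty(U)$, $\chi=1$ near $0$ and $\widetilde\chi=1$ near $\mathrm{supp}\,\chi$. The small neighborhood $U$ of $0$ is the one in Lemma \ref{wkb}, and does not depend on $q$. The symbol of an operator $A$ along the ray is
$$\sigma_A(y',\tau)=e^{-i\tau y'\cdot\eta_0'}(Ae_\tau)(y').$$

\begin{dref}\label{def}
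A sequence $F(\tau)$, $\tau=1,2,\dots$, in a Banach space is called Gevrey if there are an integer $m$, elements $F_k$ and a constant $C$ such that
\begin{equation}\label{int.4}
\Big\|F(\tau)-\sum_{0\le k<N}F_k\tau^{m-k}\Big\|\le C^{N+1}N!\,\tau^{m-N},\quad N\ge0,\ \tau\ge1.
\end{equation}
We say that $A$ is Gevrey along the ray if $0$ has a neighborhood $U'$ such that the numerical sequence $\int\sigma_A(y',\tau)\psi(y')\,dy'$ is Gevrey for every $\psi\in C_0^\infty(U')$. The constants may depend on $\psi$ in any way.
\end{dref}

Our main result is the following. It holds for every choice of the cut-offs in (\ref{int.3}), as do the next two theorems.

\begin{theo}\label{main}
Let $n\ge2$ and $q\in L^2(\Omega)$. If $\dot\Lambda_q$ is Gevrey along the ray, then $q$ is analytic up to the boundary in a neighborhood of $x_0$.
\end{theo}

When (a) holds and the cut-offs have small support, $\sigma_{\dot\Lambda_q}$ agrees near $0$ with the symbol of \cite{SjU} up to an exponentially small term, and (b) then implies our hypothesis. Thus Theorem \ref{main} contains the main theorem of \cite{SjU}. It drops (a), it drops the analyticity in $y'$ from (b), and it uses only a discrete set of frequencies.

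In the plane the same is true for the DN map itself.

\begin{theo}\label{plane}
Let $n=2$ and $P=\Delta$. Let $q\in L^\infty(\Omega)$ be such that $\Lambda_q$ is defined. If $\Lambda_q$ is Gevrey along the ray, then $q$ is analytic up to the boundary in a neighborhood of $x_0$.
\end{theo}

We do not know whether Theorem \ref{plane} holds for every potential when $n\ge3$. We can prove that exceptions, if any, are rare on each complex line through $q=0$. Recall that a polar subset of $\C$ has Hausdorff dimension zero.

\begin{theo}\label{generic}
Let $n\ge2$, and assume that $q\in L^\infty(\Omega)$ is not analytic up to the boundary in any neighborhood of $x_0$. Then the set of $\lambda\in\C$ for which $\Lambda_{\lambda q}$ is defined and Gevrey along the ray is polar.
\end{theo}

The converse statements are easier, and are essentially contained in \cite{SjU}, \cite{BLU}.

\begin{prop}\label{converse}
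Assume that $q\in L^2(\Omega)$ is analytic up to the boundary near $x_0$, and that the cut-offs have sufficiently small support. Then $\dot\Lambda_q$ is Gevrey along the ray. So is $\Lambda_q$, if $q$ is bounded and $\Lambda_q$ is defined.
\end{prop}

The factor $N!$ in (\ref{int.4}) cannot be replaced by an essentially larger sequence, not even a quasi-analytic one.

\begin{prop}\label{sharp}
Let $M_N>0$ satisfy $(M_N/N!)^{1/N}\to\infty$. There is $q\in C^\infty(\overline\Omega)$, not analytic near $x_0$, such that both $A=\dot\Lambda_q$ and $A=\Lambda_q-\Lambda_0$ satisfy $\|Ae_\tau\|_{L^2(\partial\Omega)}\le M_N\tau^{-N}$ for all $N\ge0$, $\tau\ge1$.
\end{prop}

\begin{remark}{\rm
The proofs in \cite{SjU}, \cite{BLU} build an analytic function from the symbol and show with FBI transforms that it equals $q$. Under our hypothesis no such function is available at the outset. We work instead with the monodromy of a generating function of the solutions. Solutions with a logarithmic singularity on a complex characteristic are classical, see \cite{Ham}. Our continuation in a parameter follows the proof of Hartogs' theorem on separate analyticity, and is related in spirit to the continuation of mixed Green kernels in \cite{OA}, \cite{CFKU}.}
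\end{remark}

Sections \ref{gen}--\ref{end} contain the proofs of the three theorems. The two propositions are proved in Section \ref{prp}.

\section{Heuristics and some remarks about generating functions}\label{gen}

We first indicate why asymptotics in $\tau$ can carry information on the dependence on $y'$. Take $P=\Delta$ in the half-plane $y_2>0$ and $q=e^{i\xi y_1}q_\xi(y_2)$, and ignore the cut-offs. Then
$$\sigma_{\dot\Lambda_q}(y_1,\tau)=e^{i\xi y_1}\int_0^\infty e^{-(\tau+|\tau+\xi|)y_2}q_\xi(y_2)\,dy_2.$$
For $\xi<0$ this has a corner at $\tau=|\xi|$. A Gevrey expansion describes the symbol by a smooth function of $\tau$ with an error $e^{-c\tau}$. We therefore expect $q_\xi$ to be exponentially small in $|\xi|$ near the boundary.

The proof proceeds differently. We sum the solutions $w$ of (\ref{int.1}) or (\ref{int.2}) against $e^{-\tau s}$. The Gevrey condition says that the Cauchy data of the sum have a logarithmic singularity in $s$. In Section \ref{con} we carry the coefficient $\B$ of the logarithm into $\Omega$. It solves an elliptic equation with $q$ on the right hand side. In Sections \ref{gou} and \ref{pla} we show that, conversely, $q$ is given by first derivatives of $\B$. Together the two relations form an analytic elliptic problem.

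We turn to the details. After a linear change of $y'$ we have $y'\cdot\eta_0'=y_1$. Let $\sum g^{jk}\partial_j\partial_k$ be the principal part of $P$. By the Cauchy--Kowalevski theorem there is an analytic function $\varphi$ near $x_0$ with
\begin{equation}\label{gen.1}
\sum g^{jk}\partial_j\varphi\,\partial_k\varphi=0,\qquad\varphi|_{\partial\Omega}=-iy_1,\qquad\partial_\nu\varphi<0.
\end{equation}
Extend $y_1$ to the interior as $-\Im\varphi$, extend $y_2,\dots,y_{n-1}$ analytically in any way, and put $y_n=\Re\varphi$. In these coordinates $\Omega$ is given by $y_n>0$, and (\ref{gen.1}) says that $g^{11}=g^{nn}$ and $g^{1n}=0$. In all local arguments we divide $P$ and $q$ by the positive analytic function $g^{nn}$, so that
\begin{equation}\label{gen.2}
\varphi=y_n-iy_1,\qquad g^{11}=g^{nn}=1,\qquad g^{1n}=0.
\end{equation}
In the case of Theorem \ref{plane} the coordinates are isothermal, and $P$ becomes $\partial_1^2+\partial_2^2$. We write
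$$B_r^+=\{|y|<r,\ y_n>0\},\quad B_r'=\{|y'|<r\},\quad{\cal H}_r=\{w\in H^2(B_r^+);\ w|_{y_n=0}=0\}.$$

The next lemma is the analytic WKB construction of \cite[Sections 3 and 7]{SjU} and \cite[Section 2]{BLU}.

\begin{lemma}\label{wkb}
If $U$ is small enough, then $Ke_\tau$ is bounded in $L^\infty(\Omega)$, and is exponentially small on every compact subset of $\overline\Omega\setminus\mathrm{supp}\,\chi$. For some $r,c>0$,
\begin{equation}\label{gen.3}
Ke_\tau=e^{-\tau\varphi}a(y,\tau)+{\cal O}(e^{-c\tau})\quad\hbox{in }C^1(\overline{B_r^+}).
\end{equation}
Here $a\sim\sum_{k\ge0}a_k\tau^{-k}$ is Gevrey with values in the bounded holomorphic functions on a complex neighborhood of $y=0$, and $a_0(0)=1$.
\end{lemma}
\begin{proof}
We recall the steps. For $y,x'$ near $0$, the analytic WKB method (\cite[Ch.~9]{Sj}) gives $e^{-\tau\Phi(y,x')}A(y,x',\tau)$, with $A$ a classical analytic symbol of order $0$, which solves $Pu=0$ up to an exponentially small error and equals $e^{i\tau y_1-\tau(y'-x')^2/2}$ on the boundary. We have $\Re\Phi\ge(y_n+|y'-x'|^2)/C$. Cutting off therefore creates only exponentially small errors when $x'\in\mathrm{supp}\,\chi$, and they are removed by the Green operator, which is bounded from $L^\infty$ to $C^1$. Now integrate against $(\tau/2\pi)^{(n-1)/2}\chi(x')$. The lower bound for $\Re\Phi$ gives the first assertions. For $y$ near $0$, analytic stationary phase (\cite[Ch.~2]{Sj}) gives (\ref{gen.3}), since the critical value of $\Phi$ in $x'$ solves (\ref{gen.1}).
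\end{proof}

Taking the normal derivative of (\ref{gen.3}), we see that $\Lambda_0$ is Gevrey along the ray.

\begin{lemma}\label{log}
Let $F(\tau)$ satisfy (\ref{int.4}) with $m=0$. For small $t$ with $\Re t>0$,
$$\sum_{\tau\ge1}F(\tau)e^{-\tau t}=\frac{F_0}t+\beta(t)\log t+h(t),$$
where $\beta,h$ are holomorphic and bounded in a disc around $0$. The disc and the bounds depend only on $C$.
\end{lemma}
\begin{proof}
Since $\|F_k\|\le C^{k+1}k!$, the series $\widehat F(u)=\sum_{k\ge0}F_{k+1}u^k/k!$ converges for $|u|\le2\epsilon$, if $\epsilon$ is small. By Taylor's formula, $F_0+\int_0^\epsilon e^{-\tau u}\widehat F(u)\,du$ is Gevrey with the same coefficients as $F$ (cf.\ \cite[Section 2]{SjU}). Choosing $N$ to be a small multiple of $\tau$, we see that the two sequences differ by ${\cal O}(e^{-c\tau})$. Also $\sum_{\tau\ge1}e^{-\tau t}-1/t$ is holomorphic for $|t|<2\pi$. Modulo functions holomorphic near $0$, the sum in the lemma is thus
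$$\frac{F_0}t+\int_0^\epsilon\frac{\widehat F(u)}{u+t}\,du\equiv\frac{F_0}t+\widehat F(-t)\int_0^\epsilon\frac{du}{u+t}\equiv\frac{F_0}t-\widehat F(-t)\log t.$$
\end{proof}

\begin{lemma}\label{baire}
Assume that $A$ is Gevrey along the ray and that $\sigma_A(\cdot,\tau)\to0$ in $L^2$. Then there are $r>0$ and $M\in{\bf N}$ such that $\sigma_A(\cdot,\tau)$ satisfies (\ref{int.4}) in $H^{-M}(B_r')$, with $m=0$ and $F_0=0$.
\end{lemma}
\begin{proof}
Let $\overline{B_r'}\subset U'$, and consider the Fr\'echet space of smooth $\psi$ supported in $\overline{B_r'}$. Since $\int\sigma_A\psi\,dy'\to0$, we can take $m=0$ and $F_0=0$ for every $\psi$. By induction and the Banach--Steinhaus theorem, the coefficients $F_k(\psi)$ are continuous linear forms. Hence the set of $\psi$ for which (\ref{int.4}) holds with a given $C\in{\bf N}$ is closed, convex and symmetric. These sets cover the space. By Baire's theorem one of them contains a neighborhood $\{\|\psi\|_{H^M}\le\epsilon\}$ of $0$.
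\end{proof}

We treat Theorems \ref{main} and \ref{plane} together. In the first case put $\kappa=0$ and $A=\dot\Lambda_q$. In the second put $\kappa=1$ and $A=\Lambda_q-\Lambda_0$. In both cases $A$ is Gevrey along the ray, and
$$Ae_\tau=\partial_\nu w_\tau,\qquad Qw_\tau=qKe_\tau,\qquad w_\tau|_{\partial\Omega}=0,\qquad\hbox{where }Q=P-\kappa q.$$
By Lemma \ref{wkb} and dominated convergence, $qKe_\tau\to0$ in $L^2$, so $w_\tau\to0$ in $H^2(\Omega)$. Lemmas \ref{baire} and \ref{log} give
\begin{equation}\label{gen.4}
\sum_{\tau\ge1}\sigma_A(\cdot,\tau)e^{-\tau t}=\beta_0(t)\log t+h_0(t),
\end{equation}
with $\beta_0,h_0$ holomorphic near $0$ with values in $H^{-M}(B_r')$. This is the only consequence of the hypothesis that we shall use.

The generating function
$$W(y,s)=\sum_{\tau\ge1}w_\tau(y)e^{-\tau s}$$
is holomorphic for $\Re s>0$, with values in ${\cal H}_r$. Fix a small $\rho>0$ and take $r<\rho/10$. We claim that for $s$ near $\rho$,
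\begin{align}
QW&=q\Big(\frac{a_0}{s+\varphi}+b(y,s)\log(s+\varphi)+h_1(s)\Big),\label{gen.5}\\
\partial_nW|_{y_n=0}&=\beta(s)\log(s+\varphi)+h_2(s).\label{gen.6}
\end{align}
Here $b$, $h_1$, $\beta$, $h_2$ are holomorphic for $|s|<3\rho$. The function $b$ is also holomorphic in $y$ for $|y|<2r$, $h_1$ has values in $L^\infty(B_r^+)$, and $\beta,h_2$ have values in $H^{-M}(B_r')$.

Formula (\ref{gen.5}) follows from (\ref{gen.3}) and Lemma \ref{log} with $t=s+\varphi$. Formula (\ref{gen.6}) is (\ref{gen.4}) with $t=s+\varphi$, multiplied by the analytic factor that relates $\partial_n$ to $\partial_\nu$. For $H^{-M}$-valued holomorphic $F$, the substitution means $F(s+\varphi)=\sum_kF^{(k)}(s)\varphi^k/k!$. Since $\|\varphi^k\|_{C^M(B_r')}={\cal O}(k^Mr^k)$, this converges if $F$ is holomorphic in a disc of radius $>r$ around $s$. It respects locally uniform limits and products with scalar functions.

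\section{Continuation around the singularity}\label{con}

We need the following form of the stability estimate for the Cauchy problem. For $w\in{\cal H}_r$ put
$$d(w)=\|Qw\|_{L^2(B_r^+)}+\|\partial_nw\|_{H^{-M}(B_r')}.$$

\begin{lemma}\label{stab}
Let $\theta=1/(4M+2)$. For every small $r>0$ there are $r'\in\,]0,r[$ and $C$ such that
$$\|w\|_{H^2(B_{r'}^+)}\le C\,d(w)^\theta\,\|w\|_{H^2(B_r^+)}^{1-\theta},\qquad w\in{\cal H}_r.$$
\end{lemma}
\begin{proof}
Let $\Phi=e^{-\mu(y_n+|y'|^2)}-1$ with $\mu$ large. The Carleman estimate with boundary terms \cite{LR} gives
$$\|e^{\lambda\Phi}u\|+\|e^{\lambda\Phi}\nabla u\|\le C\big(\|e^{\lambda\Phi}Qu\|+\|e^{\lambda\Phi}\partial_nu\|_{L^2(y_n=0)}\big),\quad\lambda\ge\lambda_0,$$
for $u\in H^2$ supported near $0$ and vanishing on $y_n=0$. Bounded lower order coefficients are allowed. Take $u=\zeta w$, where $\zeta$ is supported in $|y|<r/2$ and equals $1$ near $0$. Then $\Phi\le-2c<0$ on $\mathrm{supp}\,d\zeta\cap\{y_n\ge0\}$, and $\Phi\ge-c$ on $B_{2r'}^+$ if $r'$ is small. With $d_0=\|Qw\|_{L^2(B_r^+)}+\|\partial_nw\|_{L^2(B_{r/2}')}$ and $\|w\|=\|w\|_{H^2(B_r^+)}$ we get
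$$\|w\|_{H^1(B_{2r'}^+)}\le C(e^{c\lambda}d_0+e^{-c\lambda}\|w\|).$$
Since $d_0\le C\|w\|$, we can optimize in $\lambda$. Elliptic regularity then gives $\|w\|_{H^2(B_{r'}^+)}\le Cd_0^{1/2}\|w\|^{1/2}$. Finally, interpolation of $\partial_nw$ between $H^{-M}$ and $H^{1/2}$ gives $d_0\le Cd(w)^{2\theta}\|w\|^{1-2\theta}$.
\end{proof}

\begin{lemma}\label{hartogs}
Let $D$ be a Riemann surface conformally equivalent to a disc, let $D'\Subset D$ be a domain and let $s_0\in D'$. Let $u(s)$ be holomorphic near $s_0$ with values in ${\cal H}_r$. Assume that $Qu$ and $\partial_nu|_{y_n=0}$ extend holomorphically to $D$, with values in $L^2(B_r^+)$ and $H^{-M}(B_r')$. Then $u$ extends holomorphically to $D'$ with values in ${\cal H}_{r'}$, for some $r'>0$.
\end{lemma}
\begin{proof}
We may assume that $D$ is the unit disc and that $s_0=0$. Write $u=\sum u_ks^k$. By assumption $\limsup d(u_k)^{1/k}\le1$. If the radius of convergence in ${\cal H}_r$ is at least $R\in\,]0,1[$, then by Lemma \ref{stab} it is at least $R^{1-\theta}$ in ${\cal H}_{r'}$. The exponent $\theta$ does not depend on $r$. Repeating the argument finitely many times, we bring the radius as close to $1$ as we wish.
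\end{proof}

Both lemmas also hold for half-balls centered at other boundary points near $0$.

Let $L=[P,\varphi]=[Q,\varphi]$. This is a first order operator with analytic coefficients. By the eikonal equation (\ref{gen.1}),
\begin{equation}\label{con.1}
Q\big(u\log(s+\varphi)\big)=(Qu)\log(s+\varphi)+\frac{Lu}{s+\varphi}.
\end{equation}
Let ${\cal K}$ be the half-disc $\{|s|\le\rho/2,\ \Re s\le0\}$.

\begin{prop}\label{split}
After decreasing $r$, there are holomorphic ${\cal H}_r$-valued functions $\B(s)$ on $|s|<2\rho$ and $Z(s)$ on $(\C\cup\{\infty\})\setminus{\cal K}$ such that
\begin{gather}
Q\B=qb,\label{con.2}\\
QZ=\frac f{s+\varphi},\qquad\partial_nZ|_{y_n=0}=0,\label{con.3}
\end{gather}
where
\begin{equation}\label{con.4}
f=qa_0-\frac1{2\pi i}\oint_{|s|=\rho}\frac{L\B(s)}{s+\varphi}\,ds\ \in L^2(B_r^+).
\end{equation}
\end{prop}
\begin{proof}
Since $|\varphi|<\rho/10$, the right hand sides of (\ref{gen.5}), (\ref{gen.6}) extend to the domain $\rho/3<|s|<3\rho$, $|\arg s|<5\pi$ on the Riemann surface of the logarithm. By Lemma \ref{hartogs} with $s_0=\rho$, and with a smaller $r$, $W$ extends to $\rho/2<|s|<2\rho$, $|\arg s|<4\pi$. Both formulas remain valid there. For $s$ near $\rho$ put
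$$\B(s)=\frac1{2\pi i}\big(W(e^{2\pi i}s)-W(s)\big).$$
Then $Q\B=qb$ and $\partial_n\B|_{y_n=0}=\beta$, and these are holomorphic for $|s|<3\rho$. A second application of Lemma \ref{hartogs} extends $\B$ to $|s|<2\rho$.

The function $Y=W-\B\log(s+\varphi)$ is single valued in the annulus $\rho/2<|s|<2\rho$. It is also holomorphic in the half-disc $|s|<2\rho$, $\Re s>0$, because $\Re\varphi\ge0$. Write $Y=Y_0+Z$, where $Z$ is the sum of the negative powers in the Laurent series on the annulus. Then $Z$ is holomorphic for $\rho/2<|s|\le\infty$, and $Z=Y-Y_0$ extends to the half-disc. So $Z$ is holomorphic outside ${\cal K}$.

By (\ref{gen.5}), (\ref{gen.6}), (\ref{con.1}), and since $\B$ vanishes on the boundary,
$$QY=\frac{qa_0-L\B(s)}{s+\varphi}+qh_1(s),\qquad\partial_nY|_{y_n=0}=h_2(s).$$
Keeping the negative powers of $s$ in these identities, we obtain (\ref{con.3}), (\ref{con.4}).
\end{proof}

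In the next two sections we deduce from (\ref{con.3}) that $f=0$ near $0$. It is essential here that $Z$ is holomorphic in the whole half-plane $\Re s>0$.

\section{A Goursat problem and the linearized case}\label{gou}

In this section $\kappa=0$, so $Q=P$ has analytic coefficients. We argue by duality, as in Holmgren's theorem. Let $P^{\rm t}$ be the transpose of $P$ with respect to $dy$. The point of the next lemma is that the domain of dependence in the normal variable is found exactly.

\begin{lemma}\label{goursat}
There are $r_0>0$ and $C_0\ge1$ with the following property. For $0<\delta<r_0$ and every entire function $v_0$ on $\C^n$, there is $v(y,s)$, holomorphic for $|y|,|s|<3r_0$, with
\begin{equation}\label{gou.1}
P^{\rm t}v(\cdot,s)=0,\qquad v(y,-\varphi(y))=v_0(y).
\end{equation}
Put $t=s+\varphi(y)$ and $\alpha=y_n-t/2$. If $0<\mu\le r_0$ and $|t|+|\alpha-\delta|\le\mu$, then
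\begin{equation}\label{gou.2}
|v(y,s)|+|\nabla_yv(y,s)|\le C_0\sup|\partial^\gamma v_0(x)|.
\end{equation}
The supremum is over $|\gamma|\le2$ and over $x\in\C^n$ with $|x'-y'|\le C_0\mu$ and $x_n$ on the segment $[\delta,\alpha]$.
\end{lemma}
\begin{proof}
In the variables $(y,t)$, $\partial_j$ is replaced by $\partial_j+(\partial_j\varphi)\partial_t$. By (\ref{gen.1}), (\ref{gen.2}), the second order terms of $P^{\rm t}$ that contain no $y'$-derivative add up to $\partial_n(\partial_n+2\partial_t)$. In the variables $(y',\alpha,t)$ this is $2\partial_\alpha\partial_t$. So (\ref{gou.1}) becomes
$$\partial_\alpha\partial_tv={\cal R}v,\qquad v|_{t=0}=v_0(y',\alpha).$$
Here ${\cal R}$ has order two, its coefficients are holomorphic and bounded in a fixed polydisc around $0$, and each of its second order terms contains a $y'$-derivative.

Let $I_\alpha=\int_\delta^\alpha$ and $I_t=\int_0^t$, along segments. We take
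\begin{equation}\label{gou.3}
v=v_0(y',\alpha)+I_\alpha I_tF,\qquad F=\sum_{k\ge0}({\cal R}I_\alpha I_t)^k{\cal R}v_0,
\end{equation}
and show that the series converges. The operator ${\cal R}I_\alpha I_t$ is a finite sum of terms. Each is a bounded coefficient times a product of one or two of the operators
\begin{equation}\label{gou.4}
I_\alpha,\quad I_t,\quad\partial_jI_\alpha,\quad\partial_jI_t\qquad(j<n).
\end{equation}
Fix $(y',\alpha,t)$ with $|t|+|\alpha-\delta|\le\mu$, and a small $R\le1$. Consider functions of $(x',\widetilde\alpha,\widetilde t)$ on the set
$$S:\quad|x'-y'|<R,\quad\widetilde\alpha\in[\delta,\alpha],\quad\widetilde t\in[0,t],$$
and put $d=R-|x'-y'|$, $\ell=|\widetilde\alpha-\delta|+|\widetilde t|$. If $|u|\le(\ell/d)^m$ on $S$, then $|I_\alpha u|$ and $|I_tu|$ are at most $\ell^{m+1}d^{-m}/(m+1)$. By Cauchy's inequality on a disc of radius $d/(m+1)$, a further derivative $\partial_j$ costs at most a factor $e(m+1)/d$. So each operator in (\ref{gou.4}) turns the bound $(\ell/d)^m$ into $e(\ell/d)^{m+1}$. Consequently there is $C_1\ge1$ such that
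$$|({\cal R}I_\alpha I_t)^k{\cal R}v_0|\le(C_1\ell/d)^k\sup_S|{\cal R}v_0|\qquad\hbox{where }\ell\le d.$$
Take $R=4C_1\mu$. For $|x'-y'|\le R/2$ we have $C_1\ell/d\le1/2$, so the series converges there and $|F|\le2\sup_S|{\cal R}v_0|$.

All points with $|y|,|s|<3r_0$ are covered by $\mu=16r_0$. For small $r_0$ the corresponding sets $S$ lie in the polydisc and $R\le1$. Thus $v$ is holomorphic there and solves (\ref{gou.1}). Finally (\ref{gou.2}) follows from (\ref{gou.3}), the bound for $F$, and Cauchy's inequality in $y'$.
\end{proof}

\begin{prop}\label{vanish1}
If $\kappa=0$, then $f=0$ near $0$.
\end{prop}
\begin{proof}
Decrease $r$ so that $r\le r_0$ and (\ref{con.3}) holds on $B_{2r}^+$, and put $\mu=r/(20C_0)$.

We first locate the singularities of $Z$. Let $z$ be a boundary point with $|z|\le r$. For $y$ near $z$, the right hand side $f/(s+\varphi)$ is holomorphic in
$$D=\{|s+\varphi(z)|>\mu/16\}\cup\{\infty\}.$$
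By Lemma \ref{hartogs} with $s_0=\infty$, the restriction of $Z$ to a small half-ball around $z$ extends to $|s+\varphi(z)|>\mu/10$. The extension agrees with $Z$ where both are defined, since the union of two compact convex sets has connected complement.

By compactness we obtain finitely many balls $O_j$, with centers $z_j$ on the boundary and radii $<\mu/8$, and a number $0<\delta<\mu/4$, such that the $O_j$ cover the box $|y'|\le r$, $0\le y_n\le\delta$, and such that $Z|_{O_j\cap\Omega}$ is holomorphic outside
$$\{|s+\varphi(z_j)|\le\mu/10,\ \Re s\le0\}.$$
This set lies inside the contour
$$\gamma_j=\partial\{|s+\varphi(z_j)|<\mu/8,\ \Re s<\delta/8\},$$
which lies in $|s|<2r$. For $y\in O_j$ in the box and $s\in\gamma_j$, we have $|t|\le\mu/4$ and $\Re t\le y_n+\delta/8$. Hence
\begin{equation}\label{gou.5}
|t|+|\alpha-\delta|\le\mu,\qquad\Re\alpha\ge y_n/2-\delta/16.
\end{equation}

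Let $\zeta$ be smooth on $y_n\ge0$, supported in $|y'|<r$, $y_n<\delta$, and equal to $1$ for $|y'|\le r/2$, $y_n\le\delta/2$. Let $v$ be as in Lemma \ref{goursat}. By Cauchy's formula, and since $Z$ has zero Cauchy data,
\begin{equation}\label{gou.6}
\int\zeta fv_0\,dy=\frac1{2\pi i}\oint_{|s|=2r}\!\int\zeta v\,PZ\,dy\,ds=\frac1{2\pi i}\oint_{|s|=2r}\!\int Z\,[P^{\rm t},\zeta]v\,dy\,ds.
\end{equation}
In the last integral we insert a partition of unity subordinate to the $O_j$, and move the contour to $\gamma_j$ in the $j$-th term.

Now choose
$$v_0=pe^{-\lambda\Psi},\qquad\Psi(y)=y_n+\delta r^{-2}(y_1^2+\dots+y_{n-1}^2),$$
where $p$ is a polynomial and $\lambda\ge1$. Let $y\in\mathrm{supp}\,d\zeta$, and let $x$ be as in (\ref{gou.2}). Then $|x'-y'|\le r/20$, and $\Re x_n\ge y_n/2-\delta/16$ by (\ref{gou.5}). There are two cases:
$$\begin{array}{ll}
\Re\Psi(x)\ge\delta/4-\delta/16-\delta/400&\hbox{if }y_n\ge\delta/2,\\[2pt]
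\Re\Psi(x)\ge-\delta/16+\delta/5&\hbox{if }|y'|\ge r/2.
\end{array}$$
Both bounds exceed $\delta/8$. From (\ref{gou.2}) and (\ref{gou.6}) we get
$$\int\zeta fp\,e^{-\lambda\Psi}dy={\cal O}(e^{-\lambda\delta/8}),\qquad\lambda\to+\infty.$$
It follows that
$$\lambda\mapsto\int_{\Psi<\delta/8}\zeta fp\,e^{\lambda(\delta/8-\Psi)}dy$$
is bounded on the positive axis. This function is entire of exponential type, it is bounded for $\Re\lambda\le0$, and it tends to $0$ as $\lambda\to-\infty$. By the theorems of Phragm\'en--Lindel\"of and Liouville it vanishes identically. Taking $\lambda=0$ and varying $p$, we conclude that $\zeta f=0$ where $\Psi<\delta/8$.
\end{proof}

\section{Bounded potentials in the plane}\label{pla}

Now $n=2$ and $\kappa=1$. We use $z=\varphi=y_2-iy_1$ as a complex coordinate. Then $\Omega$ is given by $\Re z>0$, and $Q=4\partial\overline\partial-q$ with $q$ merely bounded. The Goursat problem is no longer available. It is replaced by an estimate that is uniform over all harmonic weights. As in the work of Bukhgeim \cite{Bu}, it comes from the factorization of the Laplacian.

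For $u\in H^1$ with compact support in $|z|<r$, Poincar\'e's inequality gives $\|u\|\le4r\|\partial u\|=4r\|\overline\partial u\|$, in $L^2$ norms. If $u\in H^2$ has such a support and $h$ is holomorphic without zeros, then
$$\|u/h\|=\|u/\overline h\|\le4r\|(\partial u)/\overline h\|=4r\|(\partial u)/h\|\le4r^2\|(\Delta u)/h\|.$$
We decrease $r$ so that $8r^2\|q\|_{L^\infty}\le1$, and obtain
\begin{equation}\label{pla.1}
\|u/h\|\le8r^2\|(Qu)/h\|.
\end{equation}

\begin{prop}\label{vanish2}
If $n=2$ and $\kappa=1$, then $f=0$ near $0$.
\end{prop}
\begin{proof}
Extend $Z$, $f$ and $q$ by zero to the disc $|z|<r$. The Cauchy data of $Z$ vanish, so $Z(s)$ is in $H^2$ and $QZ=f/(s+z)$ in the whole disc. For entire $h$ put
$$u_h=\frac1{2\pi i}\oint_{|s|=\rho}Z(s)h(-s)\,ds,\qquad\hbox{so that}\quad Qu_h=hf.$$

We first show that on the annulus $\Gamma=\{r/2<|z|<2r/3\}$, the function $u_h$ is controlled by the values of $h$ away from the origin. Let $\Gamma'=\{r/4<|z|<r\}$. By interior propagation of smallness \cite{LR}, there is $\vartheta\in\,]0,1[$ such that
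$$\|u\|_{H^1(\Gamma)}\le C\|Qu\|_{L^2(\Gamma')}^\vartheta\|u\|_{H^2(\Gamma')}^{1-\vartheta}$$
for all $u\in H^2(\Gamma')$ that vanish for $\Re z<0$. Apply this to the Taylor coefficients of $Z$ at $s=r/8$. The series of $Z$ has radius of convergence at least $r/8$. That of $QZ|_{\Gamma'}$ has radius at least $r/4$, since $f$ is supported in $\Re z\ge0$. Hence the series of $Z|_\Gamma$ converges in $H^1(\Gamma)$ for $|s-r/8|<2^\vartheta r/8$. The part of this disc outside ${\cal K}$ is connected. So $Z|_\Gamma$ is holomorphic on the union of the complement of ${\cal K}$ and a disc $|s|<2\epsilon$, with $0<\epsilon<r/16$. Let
$${\cal K}'=\{z\in\C;\ \epsilon\le|z|\le\rho,\ \Re z\ge-\epsilon/2\}.$$
Moving the contour in the definition of $u_h$ to the boundary of $-{\cal K}'$, we get
\begin{equation}\label{pla.2}
\|u_h\|_{H^1(\Gamma)}\le C\sup_{{\cal K}'}|h|.
\end{equation}

Let $\zeta\in C_0^\infty(\{|z|<2r/3\})$ be equal to $1$ near $|z|\le r/2$. Let $F$ be a polynomial, and let $h=e^{\lambda F}$, where $\lambda\in\C$ and $|\lambda|\sup_{{\cal K}'}|F|\le1$. We have
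$$Q(\zeta u_h)=\zeta hf+[\Delta,\zeta]u_h.$$
The last term is supported in $\Gamma\cap\{\Re z\ge0\}\subset{\cal K}'$, and $e^{-1}\le|h|\le e$ on ${\cal K}'$. Therefore (\ref{pla.1}) and (\ref{pla.2}) give
$$\|\zeta e^{-\lambda F}u_{\exp(\lambda F)}\|\le C,$$
with $C$ independent of $F$ and $\lambda$, however large $F$ may be near the origin. The function inside the norm is entire in $\lambda$. Cauchy's inequality for its derivative at $\lambda=0$ reads
\begin{equation}\label{pla.3}
\|\zeta(u_F-Fu_1)\|\le C\sup_{{\cal K}'}|F|.
\end{equation}
On the other hand,
\begin{equation}\label{pla.4}
Q(u_F-Fu_1)=-4F'\,\overline\partial u_1.
\end{equation}

The compact sets ${\cal K}'$ and $\{|z|\le\epsilon/2\}$ are disjoint, and their union has connected complement. By Runge's theorem there are polynomials $F_j$ that tend uniformly to $0$ on the first set and to $z$ on the second. With $F=F_j$, the left hand side of (\ref{pla.4}) tends to $0$ as a distribution on $|z|<\epsilon/2$, by (\ref{pla.3}). The right hand side tends to $-4\overline\partial u_1$. Thus $u_1$ is holomorphic for $|z|<\epsilon/2$. It vanishes for $\Re z<0$, hence in the whole of this disc, and so does $f=Qu_1$.
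\end{proof}

\section{End of the proof of the main results}\label{end}

{\bf Proof of Theorems \ref{main} and \ref{plane}.} By Propositions \ref{vanish1} and \ref{vanish2} we may assume that $f=0$ on $B_r^+$. Let $E$ be the Hilbert space $L^2(\{|s|=\rho\})$, and regard $\B$ and $b$ as $E$-valued functions of $y$. The linear form
$$\omega(y)u=\frac1{2\pi i\,a_0(y)}\oint_{|s|=\rho}\frac{u(s)}{s+\varphi(y)}\,ds$$
is bounded on $E$ and holomorphic in $y$ near $0$. Now (\ref{con.4}) and (\ref{con.2}) say that $q=\omega L\B$ and that
\begin{equation}\label{end.1}
P\B=(\omega L\B)(b+\kappa\B),\qquad\B|_{y_n=0}=0.
\end{equation}
The unknown $q$ has disappeared. Equation (\ref{end.1}) is a semilinear elliptic Dirichlet problem with analytic coefficients, whose right hand side has order one. Since $E$ has infinite dimension, we include the proof that $\B$ is analytic.

If $\B\in H^m$ near $0$ with $m\ge2$, then the right hand side of (\ref{end.1}) is in $H^{m-1}$. (When $\kappa=1$ we use that $H^{m-1}\cdot H^m\subset H^{m-1}$ in dimension two.) Hence $\B\in H^{m+1}$. So $\B$ is smooth up to the boundary in a neighborhood of $0$.

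For the tangential variables we use the parameter trick, see \cite{An}. Let $O\subset B_r^+$ be a small smooth domain that coincides with the half-space near $0$, and fix $m>n/2$. The linearization of (\ref{end.1}) at $\B$ is $P$ plus a first order operator with smooth operator valued coefficients. If $O$ is small enough, it is an isomorphism
$$(H^{m+2}\cap H_0^1)(O;E)\to H^m(O;E),$$
by Poincar\'e's inequality, the Lax--Milgram lemma and elliptic regularity. Let $\zeta$ be a cut-off equal to $1$ near $0$, supported in a ball in which $O$ coincides with the half-space. For small $x'\in\R^{n-1}$,
$$T_{x'}(y)=y+\zeta(y)(x',0)$$
is a diffeomorphism of $\overline O$. The function $u(x')=\B\circ T_{x'}-\B$ belongs to $(H^{m+2}\cap H_0^1)(O;E)$ and depends continuously on $x'$. Pulling back (\ref{end.1}) by $T_{x'}$, we get an equation ${\cal N}(x',u(x'))=0$. The map ${\cal N}$, with values in $H^m(O;E)$, is holomorphic near $(0,0)$, because the coefficients of (\ref{end.1}) are analytic. Its derivative in $u$ at $(0,0)$ is the isomorphism above. By the implicit function theorem, $u(x')$ extends holomorphically to complex $x'$. Evaluate at $y=(0,y_n)$. We find that $\B(x',y_n)$ is a $C^2$ function of $y_n\in[0,\epsilon]$, with values in the bounded holomorphic $E$-valued functions of $x'$ on a fixed complex ball.

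Finally, by (\ref{end.1}) the vector $u=(\B,\nabla\B)$ solves a system
$$\partial_nu=\sum_{j<n}A_j(y)\partial_ju+F(y,u)$$
with holomorphic $A_j$, $F$ and holomorphic data at $y_n=0$. We apply the abstract Cauchy--Kowalevski theorem (\cite{Nir}, \cite{Nis}) in the scale of bounded holomorphic $E^{n+1}$-valued functions on complex balls. It gives a solution that is holomorphic in $y$ near $0$, and it asserts that a $C^1$ solution with values in the scale is unique for small $y_n\ge0$. Hence $\B$ extends holomorphically to a neighborhood of $0$, and so does $q=\omega L\B$.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{generic}.} The set ${\cal D}$ of $\lambda$ for which $\Lambda_{\lambda q}$ is defined contains $0$ and has discrete complement. Put $A_\lambda=(\Lambda_{\lambda q}-\Lambda_0)/\lambda$ and $A_0=\dot\Lambda_q$. By (\ref{int.1}) and (\ref{int.2}),
$$\Sigma(\lambda,t)=\sum_{\tau\ge1}\sigma_{A_\lambda}(\cdot,\tau)e^{-\tau t}$$
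is holomorphic on ${\cal D}\times\{\Re t>0\}$ with values in $L^2$. Assume that the set in the theorem is not polar. We shall prove (\ref{gen.4}) for $A=A_0$. The proof of Theorem \ref{main} then shows that $q$ is analytic near $x_0$, which is a contradiction.

A countable union of polar sets is polar. By Lemmas \ref{baire} and \ref{log}, there are therefore a non-polar set $E_0\Subset{\cal D}$ and numbers $M$, $r$, $t_1$ such that (\ref{gen.4}) holds for $A_\lambda$, $\lambda\in E_0$, with $\beta_0,h_0$ holomorphic and uniformly bounded in $H^{-M}(B_r')$ for $|t|<t_1$.

Choose domains $D_0\Subset D_1\Subset D_2\Subset{\cal D}$ with $E_0\cup\{0\}\subset D_0$. Since $E_0$ is not polar, the two-constants theorem (\cite[Ch.~4]{Kl}) gives $\vartheta\in\,]0,1[$ such that
$$\sup_{D_j}\|F\|\le\Big(\sup_{E_0}\|F\|\Big)^\vartheta\Big(\sup_{D_{j+1}}\|F\|\Big)^{1-\vartheta},\qquad j=0,1,$$
for bounded holomorphic $F$ with values in a Banach space. Applied to Taylor coefficients, this has the following consequence. Suppose that $F(\lambda,\xi)$ is bounded and holomorphic for $\lambda\in D_{j+1}$, $|\xi-\xi_0|<R_0$, and that for $\lambda\in E_0$ it extends to $|\xi-\xi_0|<R_1$ with a uniform bound. Then it extends to $\lambda\in D_j$, $|\xi-\xi_0|<R_0^{1-\vartheta}R_1^\vartheta$, and is bounded when $\xi$ stays in a smaller disc.

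We use this first for $\Sigma(\lambda,e^\xi)$, with $\xi_0=-T$, $R_0=1$, $R_1=T/2$ and $T$ large. With $t_0=e^{-T}$, we find that $\Sigma$ extends boundedly to $\lambda\in D_1$, $t_0/2<|t|<2t_0$, $|\arg t|<4\pi$. We use it next for
$$\beta_0(\lambda,t)=\frac1{2\pi i}\big(\Sigma(\lambda,e^{2\pi i}t)-\Sigma(\lambda,t)\big)$$
at $t=t_0$, with $R_0=t_0/2$ and $R_1=t_1/2$. For large $T$ the new radius exceeds $3t_0$, so $\beta_0$ is holomorphic for $\lambda\in D_0$, $|t|<2t_0$. Then $\Sigma-\beta_0\log t$ is single valued for $t_0/2<|t|<2t_0$. Its Laurent coefficients of negative index are holomorphic in $\lambda$ and vanish on $E_0$, hence on $D_0$. At $\lambda=0$ this is (\ref{gen.4}).\hfill$\Box$

\section{Proof of Propositions \ref{converse} and \ref{sharp}}\label{prp}

Let $q$ be analytic up to the boundary near $x_0$. Assume first that $q$ is bounded and that $\Lambda_q$ is defined. Away from $x_0$, the proof of Lemma \ref{wkb} only needs the potential to be bounded. So the lemma applies to $P-q$, with a smaller $U$. The normal derivative of (\ref{gen.3}) then gives, near $y'=0$,
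$$\sigma_{\Lambda_q}=-\tau(\partial_\nu\varphi)a+\partial_\nu a+{\cal O}(e^{-c\tau}),$$
which is Gevrey.

For $\dot\Lambda_q$, write $q=q_1+q_2$, where $q_1$ is smooth and $q_2\in L^2$ vanishes near $x_0$. If the cut-offs have small support, $q_2Ke_\tau$ is exponentially small in $L^2$, and so is $\dot\Lambda_{q_2}e_\tau$. For small $\epsilon$ we have
$$\dot\Lambda_{q_1}=\frac1{2\pi i}\oint_{|\lambda|=\epsilon}\Lambda_{\lambda q_1}\frac{d\lambda}{\lambda^2},$$
and Lemma \ref{wkb} holds for $P-\lambda q_1$ uniformly on this circle. This proves Proposition \ref{converse}.

For Proposition \ref{sharp}, choose non-zero $q_j\in C_0^\infty(\Omega)$ with disjoint supports converging to $x_0$. By Lemma \ref{wkb} and the assumption on $M_N$,
$$\|q_jKe_\tau\|_{L^2}\le C_je^{-c_j\tau}\le C_jN!\,(c_j\tau)^{-N}\le C_j'M_N\tau^{-N}$$
for all $N$ and $\tau$. Put $q=\sum\epsilon_jq_j$, where the $\epsilon_j>0$ are small and tend to $0$ sufficiently fast. Then $q$ is smooth and flat at $x_0$, but it does not vanish in any neighborhood of $x_0$. Since $\|q\|_{L^\infty}$ is small, $\Lambda_q$ is defined, and (\ref{int.1}), (\ref{int.2}) give
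$$\|Ae_\tau\|_{L^2}\le C\|qKe_\tau\|_{L^2}\le C\Big(\sum\epsilon_jC_j'\Big)M_N\tau^{-N},$$
with $C$ independent of the $\epsilon_j$. It remains to choose them so that $C\sum\epsilon_jC_j'\le1$.\hfill$\Box$

\end{document}
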